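\documentclass[12pt]{iopart}
\newcommand{\Ree}{\mathrm{Re}\,}
\newcommand{\Imm}{\mathrm{Im}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Complete characterization of broadband multimode light via non-phase-matched frequency summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[] 
\end{indented}

\begin{abstract}
We show that non-phase-matched two-, three- and four-frequency summation behind a static pulse shaper determines the quantum state of multimode Gaussian light without a reference pulse.
The result covers all zero-mean Gaussian pulses with analytic spectral correlations, pure or mixed, at any brightness and with any number of modes.
Apart from the overall delay and phase, the data admit at most six states, and at most two if the bunching parameter depends on the frequency.
The state is unique if the bunching parameter crosses the value 3, as it does at any gain in the double-Gaussian model of degenerate parametric down-conversion (PDC), or if it equals 2 everywhere.
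One then obtains every Schmidt mode with its phase and gain.
Explicit examples show that sum frequency generation alone is insufficient, and that uniqueness at the fourth order cannot hold unconditionally.
\end{abstract}

\section{Introduction}

A coherent ultrashort pulse can be measured by mixing it with itself in a nonlinear crystal.
This is the principle of FROG~\cite{Kane} and SPIDER~\cite{Iaconis}, and for FROG there are uniqueness theorems~\cite{Bendory}.
For multimode light, such as bright squeezed vacuum, the unknown is much larger.
Instead of one spectral amplitude, one has to find two correlation functions of two frequencies each.

Kopylov \textit{et al}~\cite{Kopylov2019} studied such light through sum frequency generation (SFG) without phase matching.
They found numerically that the ratio of two widths in the SFG spectrum equals the Schmidt number $K$, and they observed three- and four-frequency summation in the same geometry.
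The spectra of these harmonics were later analysed theoretically~\cite{Kopylov2020}.
Intensity correlations give the number of modes of a pure state~\cite{Christ} and a bound on the purity of a mixed one~\cite{Kopylov2026}.

The complex modes themselves are measured with an external reference.
It can be a local oscillator~\cite{Roh}, a known laser pulse~\cite{Kern}, or the gate pulse of quantum FROG~\cite{Zacharias,Sendonaris}.
For photon pairs, an electro-optic shear can replace the optical reference~\cite{Davis}.
Generic Gaussian states of discrete modes can also be reconstructed from photon statistics and passive linear optics~\cite{Heinzel}, but static linear optics does not mix different frequencies.
The closest mathematical result is due to Landa and Shkolnisky~\cite{Landa}.
They recover the covariance of a phase-insensitive Gaussian signal of length $L$ from the moments that correspond to the spectrum and to SFG.
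Their proof needs a rank below $\sqrt L$ and a technical condition, and they show that recovery fails at full rank.

Here we prove that the three processes observed in Ref.~\cite{Kopylov2019}, combined with spectral shaping, give the whole Gaussian state rather than a single number.
No reference pulse or modulator is needed, and neither purity nor a bound on the number of modes is assumed.
The condition for uniqueness can be checked directly from the data.

Section~\ref{sec:theory} derives the inversion formulas, and Section~\ref{sec:scheme} describes the measurement.
Section~\ref{sec:results} contains the uniqueness theorem, its application to PDC and the counterexamples.
The conclusions are in Section~\ref{sec:conclusion}.

\section{Theory}\label{sec:theory}

We consider light in one spatial and polarization mode, within an open frequency interval $I$.
It passes a pulse shaper with the complex transmission $f(\omega)$, $|f|\le1$, and is focused on the facet of a nonlinear crystal.
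Frequencies are denoted by $\omega$, $x$ and $y$.

\subsection{Frequency summation from a tightly focused beam}

As in Refs.~\cite{Kopylov2019,Dayan}, we neglect depletion.
The summation of $k$ frequencies is then described by
\begin{equation}
\hat b_{out}(\Omega)=\hat b_{in}(\Omega)+\int \mathrm d^ky\;\delta\Big(\Omega-\sum_i y_i\Big)\,T_k(\mathbf y)\prod_{i=1}^k f(y_i)\hat a(y_i),
\end{equation}
with vacuum at the input $\hat b_{in}$.
For a beam with the confocal parameter $b$ and the waist on the facet of a crystal of length $D$, the transfer function is~\cite{Kopylov2019,Boyd}
\begin{equation}
T_k=\beta_k\int_0^D \mathrm dz\,\frac{\exp(-i\Delta\kappa z)}{(1+2iz/b)^{k-1}} .
\label{eq:T}
\end{equation}
Here $\beta_k\neq0$ is the coupling constant, and $\Delta\kappa=\kappa(\sum y_i)-\sum\kappa(y_i)$ is positive for normal dispersion.

This function has no zeros.
Indeed, moving the contour to the rays $z=-iv$ and $z=D-iv$, we get
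\begin{equation}
\fl T_k=-i\beta_k\int_0^\infty \mathrm dv\,e^{-\Delta\kappa v}\left[\frac{1}{(1+2v/b)^{k-1}}-\frac{e^{-i\Delta\kappa D}}{(1+2v/b+2iD/b)^{k-1}}\right],
\end{equation}
and the bracket has a positive real part.
Below we use only that $T_k$ is known, continuous, symmetric in its arguments and nonzero.

The mean number of generated photons is
\begin{equation}
\fl P_k[f]=\int \mathrm d^kx\,\mathrm d^ky\;\delta\Big(\sum_i x_i-\sum_i y_i\Big)\,T_k^*(\mathbf x)T_k(\mathbf y)\,G_k(\mathbf x;\mathbf y)\prod_{i=1}^k f^*(x_i)f(y_i),
\label{eq:P}
\end{equation}
where $G_k(\mathbf x;\mathbf y)=\langle \hat a^\dagger(x_1)\cdots\hat a^\dagger(x_k)\hat a(y_1)\cdots\hat a(y_k)\rangle$.
For $k=1$ we put $T_1=1$, so that $P_1$ is the photon number after the shaper.
Only the values of $G_k$ on the energy shell $\sum x_i=\sum y_i$ enter Eq.~(\ref{eq:P}).
We call these values, for $k\le4$, \textit{the data}.

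\subsection{Multimode Gaussian radiation}

A zero-mean Gaussian state is specified by the kernels
\begin{equation}
N(x,y)=\langle\hat a^\dagger(x)\hat a(y)\rangle,\qquad M(x,y)=\langle\hat a(x)\hat a(y)\rangle ,
\end{equation}
with $N$ Hermitian and $M$ symmetric.
By Wick's theorem, $G_k$ is the sum over all pairings of its $2k$ operators.
For lossless PDC with the Schmidt modes $\varphi_j$ and the gains $\Gamma_j$,
\begin{equation}
N=\sum_j S_j^2\varphi_j^*(x)\varphi_j(y),\qquad M=\sum_j S_jC_j\varphi_j(x)\varphi_j(y),
\label{eq:PDC}
\end{equation}
where $S_j=\sinh\Gamma_j$ and $C_j=\cosh\Gamma_j$.
We do not assume this form.

By a \textit{pulse} we mean any zero-mean Gaussian state on $I$, other than the vacuum, whose kernels are real-analytic on $I\times I$.
Analyticity holds, for instance, if the two-time correlation functions decay exponentially.
Two pulses are \textit{equivalent} if they are related by a delay and a phase shift, $\hat a(\omega)\to e^{i(\theta+\omega t)}\hat a(\omega)$.
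Equivalent pulses have the same data.
By analyticity, it is enough to establish equivalence on any subinterval of $I$.

Let $n(\omega)=N(\omega,\omega)$ and $m(\omega)=M(\omega,\omega)$.
The data contain the spectrum $n$ and the bunching parameter
\begin{equation}
g(\omega)=\frac{G_2(\omega,\omega;\omega,\omega)}{n^2(\omega)}=2+s,\qquad s=\mu^2,\qquad \mu=\frac{|m|}{n}.
\end{equation}

In the rest of this section we work on an interval $J\subset I$ where $n>0$ and $m\ne0$, and divide the field by the known function $\sqrt{n(\omega)}$.
For the normalized field we define real functions $\psi$, $\phi'$ and $\tau$ by
\begin{equation}
\langle\hat a\hat a\rangle=\mu e^{2i\psi},\qquad \langle\hat a^\dagger\hat a'\rangle=i\phi',\qquad \tau=\psi'-\phi' .
\label{eq:phases}
\end{equation}
All operators are taken at $\omega$, and a prime denotes the frequency derivative.
The function $\phi'$ is the group delay, and $\tau$ is the delay of the pair correlations relative to it.
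Equivalent pulses have the same $\tau$.

At a frequency where $\psi=0$, Wick's theorem gives the moments $\gamma_k=\langle\hat a^{\dagger k}\hat a^k\rangle$ and $\eta_k=\langle\hat a^{\dagger k}\hat a^{k-2}\rangle$:
\begin{eqnarray}
\gamma_1=1,\qquad \gamma_2=2+s,\qquad \gamma_3=6+9s,\nonumber\\
\eta_2=\mu,\qquad \eta_3=3\mu,\qquad \eta_4=3\mu(4+s).
\label{eq:moments}
\end{eqnarray}

\subsection{Spectral phase}

The data contain the three functions
\begin{eqnarray}
L_k(\omega)&=&\frac12\,\partial_u^2\,G_k(\omega,\dots,\omega;\,\omega+u,\omega-u,\omega,\dots,\omega)\Big|_{u=0}\nonumber\\
&=&\langle\hat a^{\dagger k}(\hat a^{k-1}\hat a''-\hat a^{k-2}\hat a'^2)\rangle,\qquad k=2,3,4.
\end{eqnarray}
To evaluate them at a given $\omega$, we choose the delay and the phase so that $\phi'=\psi=0$ at this point.
We denote $\nu=\langle\hat a^\dagger\hat a''\rangle$, $\rho=\langle\hat a\hat a'\rangle$, $U=\langle\hat a\hat a''\rangle$ and $V=\langle\hat a'\hat a'\rangle$.
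Since $\langle\hat a^\dagger\hat a'\rangle=0$, the pairings give
\begin{eqnarray}
L_2=2\nu+\mu(U-V),\label{eq:L2}\\
L_3=3(2+s)\nu+3\mu(2U-V),\\
L_4=4(6+9s)\nu+3\mu(4+s)(3U-V)-6s\rho^2 .
\end{eqnarray}
In the last term each $\hat a'$ is paired with an $\hat a$, and $\langle\hat a^{\dagger4}\rangle=3s$.

The first two equations yield $\mu U=L_3/3-L_2-s\nu$ and $\mu V=L_3/3-2L_2+(2-s)\nu$.
Substituting them into the third one, we obtain
\begin{eqnarray}
(1-s)\nu-\rho^2=\Lambda\equiv\frac{L_4-(4+s)(2L_3-3L_2)}{6s},\label{eq:Lambda}\\
\mu(U+V)-2\rho^2=2\Lambda+\frac23L_3-3L_2 .\label{eq:UV}
\end{eqnarray}
On the other hand, differentiation of Eq.~(\ref{eq:phases}) gives
\[
\rho=\frac{\mu'}{2}+i\mu\tau,\qquad \Imm\nu=\phi'',\qquad \Imm(U+V)=\mu\psi''+2\mu'\tau .
\]
The imaginary parts of Eqs.~(\ref{eq:UV}) and (\ref{eq:Lambda}) are therefore
\begin{eqnarray}
s\,\psi''=\Imm\Big(2\Lambda+\frac23L_3-3L_2\Big),\label{eq:psi}\\
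(1-s)\,\phi''=\Imm\Lambda+\frac{s'}{2}\,\tau .\label{eq:phi}
\end{eqnarray}
Every quantity here is independent of the delay and the phase, so both equations hold throughout $J$.

Equation~(\ref{eq:psi}) determines $\psi$ up to a linear function.
Hence all pulses with the same data can be brought to a common $\psi$ by delays and phase shifts.
Since $\phi''=\psi''-\tau'$, Eq.~(\ref{eq:phi}) is then a linear differential equation for $\tau$.
It is singular exactly where $g=3$.

\subsection{Correlations between two frequencies}

Let $\cN$ and $\cM$ be the kernels of the normalized and rotated field $e^{-i\psi}\hat a=(\hat X+i\hat Y)/\sqrt2$.
At one frequency, the normally ordered covariance matrix of $(\hat X,\hat Y)$ is $\mathrm{diag}(1+\mu,1-\mu)$.
Between the frequencies $x$ and $y$ it is a real matrix $\mathsf C$ with the entries
\begin{eqnarray}
c_{11}=\Ree(\cN+\cM),\qquad c_{12}=\Imm(\cM+\cN),\nonumber\\
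c_{21}=\Imm(\cM-\cN),\qquad c_{22}=\Ree(\cN-\cM).
\label{eq:c}
\end{eqnarray}
In particular, $c_{21}(x,y)=c_{12}(y,x)$.
With $\epsilon_1=1$ and $\epsilon_2=-1$, we define $\Sigma_0,\dots,\Sigma_3$ by the four equations
\begin{equation}
4c_{ij}^2=\Sigma_0+\epsilon_i\Sigma_1+\epsilon_j\Sigma_2+\epsilon_i\epsilon_j\Sigma_3 .
\label{eq:Sigma}
\end{equation}

Intensity moments up to the fourth order are known to give certain invariants of a two-mode Gaussian state~\cite{Barasinski}.
We need them in the following form.
The moments of the intensities $\hat W_1=\hat a^\dagger(x)\hat a(x)$ and $\hat W_2=\hat a^\dagger(y)\hat a(y)$ lie on the energy shell.
Their generating series is
\[
\langle:\!e^{-\lambda_1\hat W_1-\lambda_2\hat W_2}\!:\rangle=\mathcal D^{-1/2},\qquad
\mathcal D=\det[1+\mathrm{diag}(\lambda_1,\lambda_1,\lambda_2,\lambda_2)\,\sigma],
\]
where $\sigma$ is the full $4\times4$ normally ordered covariance matrix.
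For positive $\sigma$ this is a Gaussian integral.
It holds for all $\sigma$ because each coefficient is a polynomial in the entries.
With $\mu_1=\mu(x)$ and $\mu_2=\mu(y)$, the block expansion of the determinant reads
\begin{eqnarray}
\fl \mathcal D=\prod_{j=1}^2\left[(1+\lambda_j)^2-\lambda_j^2\mu_j^2\right]+\lambda_1^2\lambda_2^2\,\Theta\nonumber\\
-\lambda_1\lambda_2\left[(1+\lambda_1)(1+\lambda_2)\Sigma_0-\lambda_1\mu_1(1+\lambda_2)\Sigma_1-\lambda_2\mu_2(1+\lambda_1)\Sigma_2\right],
\end{eqnarray}
where $\Theta=(\det\mathsf C)^2-\mu_1\mu_2\Sigma_3$.
This polynomial has degree four, so the moments up to the fourth order determine it.
Thus the data give $\Sigma_0$, $\Sigma_1$, $\Sigma_2$ and $\Theta$.

It remains to find $\Sigma_3$.
By definition,
\begin{equation}
E\equiv\Theta+\mu_1\mu_2\Sigma_3=c_{11}^2c_{22}^2+c_{12}^2c_{21}^2-2c_{11}c_{22}c_{12}c_{21}.
\label{eq:E}
\end{equation}
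Isolating the last term, squaring and using Eq.~(\ref{eq:Sigma}), we arrive at
\begin{equation}
(\Sigma_0\Sigma_3-\Sigma_1\Sigma_2)^2-4E\,(\Sigma_0^2+\Sigma_3^2-\Sigma_1^2-\Sigma_2^2)+16E^2=0 .
\label{eq:cubic}
\end{equation}
This is a cubic equation for $\Sigma_3$, with the leading coefficient $-4\mu_1\mu_2\neq0$.
The reconstruction therefore consists of integrating Eq.~(\ref{eq:psi}) and solving one cubic for each pair of frequencies.
What is left is the choice of the root and of the signs of $c_{ij}$, which we study in Section~\ref{sec:results}.

\section{Measurement scheme}\label{sec:scheme}

The proposed scheme is that of Ref.~\cite{Kopylov2019} with an amplitude and phase shaper added before the crystal, as in Ref.~\cite{Peer}.
For each mask $f$, slow detectors record the mean photon numbers $P_1,\dots,P_4$ of the fundamental radiation and of the three harmonics.
The functions $T_k$ and the detection efficiencies are assumed to be calibrated.

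These mean values are equivalent to the data.
To see this, take $f=\sum_{j=1}^{2k}\alpha_jf_j$, with continuous $f_j$ of compact support in $I$ and small complex $\alpha_j$.
Then $P_k$ is a polynomial in $\alpha_j$ and $\alpha_j^*$.
Its coefficient at $\alpha_1^*\cdots\alpha_k^*\alpha_{k+1}\cdots\alpha_{2k}$ is $(k!)^2$ times the integral~(\ref{eq:P}), with the last product replaced by $\prod_i f_i^*(x_i)f_{k+i}(y_i)$.
Sums of such products approximate any continuous function of compact support uniformly.
This determines $T_k^*(\mathbf x)T_k(\mathbf y)G_k$ on the energy shell, and hence $G_k$, since $T_k\ne0$.
In particular, resolving the spectra of the harmonics adds no information.

If the light occupies the span of $d$ known modes, $4d^2+2d+1$ masks can replace all the others.
The argument is a dimension count of the kind used by Sontag~\cite{Sontag}.
The state has $l=2d^2+d$ real parameters, and $P_k$ are polynomials in them.
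All the functionals $P_k[\cdot]$ thus lie in a finite-dimensional space, whose elements are fixed by their values on finitely many masks.
Let $F$ be the real span of these masks.

For two states with different data, the masks in $F$ that fail to distinguish them form an algebraic set of dimension at most $\dim F-1$.
Such pairs of states, together with $2l+1$ failing masks, form a semialgebraic set of dimension at most
\[
2l+(2l+1)(\dim F-1)=(2l+1)\dim F-1 .
\]
Its projection onto $F^{2l+1}$ has measure zero.
Almost any $2l+1$ masks from $F$, scaled to $|f|\le1$, therefore distinguish all such pairs.

\section{Results and discussion}\label{sec:results}

Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \textit{For any pulse, the number of inequivalent pulses with the same $P_1,\dots,P_4$ for all masks, counting the pulse itself, is}
\begin{itemize}
\item[(a)] \textit{one, if $g(\omega)-3$ takes both signs in $I$;}
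\item[(b)] \textit{one, if $g(\omega)\equiv2$, and in this case $P_4$ is not needed;}
\item[(c)] \textit{at most two, if $g(\omega)$ is not constant;}
\item[(d)] \textit{at most six in all cases.}
\end{itemize}

\subsection{Proof of the theorem}

\textit{The function $\tau$ fixes the pulse.}
Consider two pulses with the same data and a common $\psi$, on an interval $J$ where $s\neq0,1$.
We denote the differences between them by $\delta$, and show first that $\delta\tau\equiv0$ implies $\delta\cN=\delta\cM=0$.

Put $\omega=(x+y)/2$.
Up to terms of the second order in $y-x$, we have $\cN=1-i\tau(\omega)(y-x)$ and $\cM=\mu(\omega)$.
If the kernels differ, then
\[
\delta\cN=\xi(\omega)(y-x)^w+\dots,\qquad \delta\cM=\zeta(\omega)(y-x)^w+\dots,
\]
where $w\ge2$ is the lowest order at which $\xi$ and $\zeta$ are not both identically zero.
Fix $\omega$ with $(\xi,\zeta)\neq(0,0)$, and set $x_i=\omega+up_i$, $y_i=\omega+uq_i$ with $\sum p_i=\sum q_i$.

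At the order $u^w$, exactly one Wick pair in $\delta G_k$ carries a difference, and the other pairs are taken at $u=0$.
Since $\delta G_k=0$,
\begin{equation}
\gamma_{k-1}\,\xi\sum_{i,j}(q_j-p_i)^w+\eta_k\sum_{i<j}\left[\zeta^*(p_i-p_j)^w+\zeta(q_i-q_j)^w\right]=0 .
\end{equation}
For odd $w$, the symmetry of $\cM$ gives $\zeta=0$.
The choice $\mathbf p=(0,0,0)$, $\mathbf q=(2,-1,-1)$ then gives $(2^w-2)\xi=0$, which is a contradiction.

For even $w$, $\xi$ is real because $\cN$ is Hermitian.
The choice $\mathbf p=(0,0)$, $\mathbf q=(1,-1)$ gives $4\xi+2^w\mu\zeta=0$, so $\zeta$ is real too.
The choices $\mathbf p=\mathbf q=(1,0)$ and $\mathbf p=\mathbf q=(1,0,0)$ give
\[
\xi+\mu\zeta=0,\qquad (2+s)\xi+3\mu\zeta=0 .
\]
It follows that $(s-1)\xi=0$ and $\xi=\zeta=0$, which is again a contradiction.

For arbitrary $\delta\tau$, Eq.~(\ref{eq:phi}) and the relation $\delta\phi'=-\delta\tau$ give $(1-s)\,\delta\tau'+s'\delta\tau/2=0$.
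Consequently,
\begin{equation}
(\delta\tau)^2=c\,(1-s)\qquad\mbox{on } J,
\label{eq:dtau}
\end{equation}
with a real constant $c$.
Thus two pulses with the same data are equivalent as soon as their $\tau$ agree at one point of $J$.

\medskip
\noindent\textit{Statement (a).}
Here $s$ is not constant, so a suitable $J$ exists.
Let $\delta N$ be the difference of the original, unnormalized kernels, after the pulses have been brought to a common $\psi$ on $J$.
The real function $Q(\omega)=\Imm\partial_y\,\delta N(\omega,y)|_{y=\omega}$ is analytic on the whole of $I$, and it equals $-n\,\delta\tau$ on $J$.
Equation~(\ref{eq:dtau}) becomes
\begin{equation}
Q^2=c\,(n^2-|m|^2)=c\,n^2(3-g).
\label{eq:square}
\end{equation}
Both sides are analytic, so the identity holds on $I$.
Its left-hand side is nonnegative, while $3-g$ takes both signs.
Therefore $c=0$, and the pulses are equivalent.

\medskip
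\noindent\textit{Statement (b).}
Let $(N,M)$ and $(\tilde N,\tilde M)$ have the same $P_1$, $P_2$ and $P_3$.
For both of them $m\equiv0$, so that
\begin{equation}
G_3(x_1,x_2,x_3;\omega,\omega,\omega)=6N(x_1,\omega)N(x_2,\omega)N(x_3,\omega).
\end{equation}
We first follow the usual argument for triple correlations~\cite{Yellott}.
Near a frequency with $n>0$, define $\ell(u,\omega)=\ln[\tilde N(\omega+u,\omega)/N(\omega+u,\omega)]$, with $\ell(0,\omega)=0$.
Then $\sum_{i=1}^3\ell(u_i,\omega)=0$ for all small $u_i$ with $\sum u_i=0$.
Differentiating with respect to $u_1$ at fixed $u_2$, we see that $\partial_u\ell$ does not depend on $u$, so $\ell=\ell_1(\omega)u$.
Hermiticity gives $\ell_1(\omega+u)=-\ell_1^*(\omega)$, so $\ell_1$ is an imaginary constant.
It corresponds to a delay, after whose removal $\tilde N=N$.

Next, for $2x_1+x_2=2y_1+y_2$,
\begin{equation}
\fl G_3(x_1,x_1,x_2;y_1,y_1,y_2)=4M^*(x_1,x_2)M(y_1,y_2)N(x_1,y_1)+\mbox{terms with $N$ only}.
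\label{eq:MM}
\end{equation}
Setting $y_i=x_i$ gives $|\tilde M|=|M|$, which settles the case $M\equiv0$.
Otherwise, write $\tilde M=e^{i\chi}M$ near a point where $M(x_1,x_2)\,n(x_1)\,n(x_2)\neq0$.
By Eq.~(\ref{eq:MM}), $\chi$ is locally constant along the lines $2x_1+x_2=\mathrm{const}$.
By the symmetry of $M$, the same holds along the lines $x_1+2x_2=\mathrm{const}$.
Hence $\chi$ is constant near this point, and by analyticity $\tilde M$ and $M$ differ by a constant phase everywhere.

\medskip
\noindent\textit{Statement (c).}
Choose $\omega$ with $n>0$, $s\neq0,1$ and $s'\neq0$.
For $x=\omega-u/2$ and $y=\omega+u/2$,
\[
\fl \Imm\cN=-\tau u+O(u^3),\qquad \cM=\mu+\frac{u^2}{4}(U-V-i\mu\psi'')+O(u^4).
\]
Equations~(\ref{eq:c}) and (\ref{eq:Sigma}) give $\Sigma_1-\Sigma_2=8\,\Imm\cN\,\Imm\cM$.
Using Eq.~(\ref{eq:L2}), we find
\begin{equation}
\lim_{u\to0}\frac{\Sigma_1-\Sigma_2}{u^3}=\frac{2\tau}{\mu}\left(2\phi''+s\psi''-\Imm L_2\right).
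\end{equation}
After substituting Eqs.~(\ref{eq:psi}) and (\ref{eq:phi}), this is a quadratic equation for $\tau(\omega)$ whose coefficients are fixed by the data.
Its leading coefficient, $2s'/[\mu(1-s)]$, is nonzero.
There are at most two roots, and each of them allows at most one pulse.

\medskip
\noindent\textit{Statement (d).}
By (b), we may assume that $m\not\equiv0$.
Suppose that seven inequivalent pulses have the same data.
Bring them to a common $\psi$ by Eq.~(\ref{eq:psi}), which is valid also for $s=1$.
Their matrices $\mathsf C(x,y)$ are then distinct analytic functions.
Since $c_{11}=1+\mu$ on the diagonal, we can shrink $J$ so that $c_{11}>0$ on $J\times J$ for all seven.

The function $c_{12}$ fixes $c_{21}$ by symmetry, and it fixes $\Sigma_3$, $c_{11}$ and $c_{22}^2$ by Eq.~(\ref{eq:Sigma}).
If $c_{12}\not\equiv0$, Eq.~(\ref{eq:E}) fixes $c_{22}$ as well.
If $c_{12}\equiv0$, only the overall sign of $c_{22}$ is free.

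Now take a point $(x,y)$ at which different functions $c_{12}$ have different values and none of the nonzero ones vanishes.
Such a point exists by analyticity.
A root of Eq.~(\ref{eq:cubic}) at this point fixes the value of $c_{12}^2$.
A nonzero value allows at most two functions $c_{12}$, with one pulse each.
The value zero allows only $c_{12}\equiv0$, with at most two pulses.
Three roots therefore account for at most six pulses.
This contradiction completes the proof.

\medskip
Statement (a) extends further if all admitted pulses have entire kernels, as pulses of finite duration do.
The identity $Q^2=c\,[n^2(\omega)-m(\omega)m^*(\omega^*)]$ then holds for complex $\omega$.
A single zero of odd order of the bracket, anywhere in the complex plane, forces $c=0$ and gives uniqueness.

\subsection{Application to PDC}

Consider degenerate PDC with a double-Gaussian joint spectral amplitude and anticorrelated frequencies.
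In Eq.~(\ref{eq:PDC}) we then have $\varphi_j=i^jh_j(v)$ and $\Gamma_j=\Gamma_0r^j$, with $0<r<1$.
Here $h_j$ are the Hermite--Gauss functions and $v$ is the scaled detuning from degeneracy.
At $v=0$ only the even modes contribute, and $C_j>S_j$ gives $|m|>n$.
Thus $g>3$ at the centre of the spectrum.

In the wings we use Mehler's formula,
\[
\sum_j t^jh_j^2(v)=\frac{1}{\sqrt{\pi(1-t^2)}}\exp\left(-\frac{1-t}{1+t}\,v^2\right),\qquad |t|<1 .
\]
For $n$ we apply it with $t=r^2$, since $S_j\ge\Gamma_j$.
For $m$ we expand $S_jC_j=\sinh(2\Gamma_0r^j)/2$ in odd powers of $r^j$, whose coefficients are positive, and apply it with $t=-r,-r^3,\dots$
This gives
\begin{equation}
\fl n\ge\frac{\Gamma_0^2}{\sqrt{\pi(1-r^4)}}\exp\left(-\frac{1-r^2}{1+r^2}\,v^2\right),\qquad |m|\le\frac{S_0C_0}{\sqrt{\pi(1-r^2)}}\,e^{-v^2}.
\end{equation}
Hence $g\to2$ as $|v|\to\infty$.
The same power expansions represent $N$ and $M$ as locally uniformly convergent sums of Gaussians, so both kernels are analytic.

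Statement (a) therefore applies at every gain, provided that $I$ contains the centre and reaches far enough into a wing.
The Takagi factorization of the recovered $M$ gives all $\Gamma_j$ and $\varphi_j$.
Dispersion and frequency-dependent loss leave $g(\omega)$ unchanged.
Moreover, the condition consists of two strict inequalities, so it survives small analytic changes of the kernels, including those that make the state mixed.

\subsection{Limits of the method}

Our examples are built from non-overlapping bursts of the same shape and of finite duration, so their kernels are entire.
Consider the terms of $G_k$ in which all $2k$ operators belong to one burst.
On the energy shell they do not depend on its arrival time, and only their sum over the bursts is observed.

First, \textit{SFG does not determine the number of modes of a mixed state}.
Take two bursts with the operators $\hat A_1$ and $\hat A_2$.
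In one state their mean photon numbers are $3n_0$ and $n_0$, and $\langle\hat A_1\hat A_2\rangle=n_0$.
In the other both are $2n_0$, and $\langle\hat A_1^2\rangle=2n_0$.
All other second moments vanish.
Both states are classical, so they exist for any $n_0>0$.
Both contain $4n_0$ photons and have
\[
\langle\hat A_1^\dagger\hat A_2^\dagger\hat A_1\hat A_2\rangle=4n_0^2,\qquad
\langle\hat A_1^{\dagger2}\hat A_1^2\rangle+\langle\hat A_2^{\dagger2}\hat A_2^2\rangle=20n_0^2 ,
\]
while the remaining moments entering $G_2$ are zero.
Their SFG spectra thus coincide for every mask.
However, the effective number of modes $K=(\mathrm{Tr}\,N)^2/\mathrm{Tr}\,N^2$ is $8/5$ for the first state and $2$ for the second.
Neither the width ratio of Ref.~\cite{Kopylov2019} nor any other function of the SFG spectra can give $K$ for all mixed states.

Second, \textit{SFG does not determine even a pure state}.
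Take three independent identical bursts of squeezed vacuum, arriving at the times $(0,t_0,3t_0)$ or $(0,2t_0,3t_0)$.
The single-burst kernels $N$ and $M$ are multiplied by $\Phi(y-x)$ and $\Phi(x+y)$, where $\Phi(u)=\sum_je^{iut_j}$.
On the energy shell, $G_1$ contains only $\Phi(0)$ and $G_2$ contains only $|\Phi|^2$.
These are the same for the two inequivalent trains.
With thermal bursts, the same example shows that the third order in (b) is the lowest possible.

Finally, \textit{four-frequency summation does not give uniqueness for all pulses}.
Take a thermal burst with two photons on average, and an independent burst of squeezed vacuum with one photon on average.
The latter has $s=2$.
For $j=1,2,3$, the moments $\langle\hat A^{\dagger j}\hat A^j\rangle$ are $2,8,48$ for the first burst and $1,4,24$ for the second, by Eq.~(\ref{eq:moments}).
Because the thermal burst is phase-insensitive, every term of $G_k$ that involves both bursts is a product of two such moments, with the indices $j$ and $k-j$.
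The two sequences are proportional, so for $k\le4$ these products do not change when the bursts are interchanged.
The two orderings are inequivalent and have the same data.
Here $g\equiv20/9$, in agreement with the theorem.

We have not determined whether the number six in (d) can be lowered to two, or whether the third order would suffice in (a).
The theorem also concerns exact mean values and gives no bound on the effect of noise.
In particular, Eqs.~(\ref{eq:psi}) and (\ref{eq:cubic}) become poorly conditioned where $\mu$ is small.

\section{Conclusion}\label{sec:conclusion}

Non-phase-matched frequency summation up to the fourth order, combined with static spectral shaping, determines any zero-mean Gaussian pulse with analytic correlations up to at most six alternatives.
The inversion reduces to one formula for the spectral phase and a cubic equation for each pair of frequencies.
If the bunching parameter crosses 3 or equals 2 everywhere, only the overall delay and phase remain unknown.
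For double-Gaussian PDC this gives all Schmidt modes and their gains at any brightness.

The higher harmonics are essential, since SFG alone determines neither a general pure state nor the number of modes of a mixed one.
The absence of phase matching makes all the required orders available in one crystal, at wavelengths where a reference pulse may be hard to obtain.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Kane} Kane D J and Trebino R 1993 \textit{IEEE J. Quantum Electron.} \textbf{29} 571
\bibitem{Iaconis} Iaconis C and Walmsley I A 1998 \textit{Opt. Lett.} \textbf{23} 792
\bibitem{Bendory} Bendory T, Sidorenko P and Eldar Y C 2017 On the uniqueness of FROG methods, arXiv:1701.02831
\bibitem{Kopylov2019} Kopylov D A, Spasibko K Yu, Murzina T V and Chekhova M V 2019 Study of broadband multimode light via non-phase-matched sum frequency generation \textit{New J. Phys.} \textbf{21} 033024, arXiv:1810.02760
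\bibitem{Kopylov2020} Kopylov D A, Rasputnyi A V, Murzina T V and Chekhova M V 2020 Spectral properties of second, third and fourth harmonics generation from broadband multimode bright squeezed vacuum \textit{Laser Phys. Lett.} \textbf{17}, doi:10.1088/1612-202X/ab8f2f
\bibitem{Christ} Christ A, Laiho K, Eckstein A, Cassemiro K N and Silberhorn C 2011 \textit{New J. Phys.} \textbf{13} 033027
\bibitem{Kopylov2026} Kopylov D A, Stefszky M and Silberhorn C 2026 A robust framework for the comprehensive characterisation of parametric down-conversion sources, arXiv:2610.06194
\bibitem{Roh} Roh C, Gwak G, Yoon Y-D and Ra Y-S 2026 Experimental quantum tomography of multimode Gaussian states, arXiv:2603.21380
\bibitem{Kern} Kern Y \textit{et al} 2026 Single-shot pulse retrieval of femtosecond bright squeezed vacuum \textit{Optica} \textbf{13} 395
\bibitem{Zacharias} Zacharias T \textit{et al} 2026 Quantum frequency resolved optical gating of few-cycle squeezed vacuum, arXiv:2604.07637
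\bibitem{Sendonaris} Sendonaris E, Zacharias T, Gray R, Williams J and Marandi A 2026 Frequency resolved optical gating using parametric amplification for characterizing ultrafast temporally multimode squeezed states, arXiv:2604.08717
\bibitem{Davis} Davis A O C, Thiel V and Smith B J 2020 \textit{Optica} \textbf{7} 1317
\bibitem{Heinzel} Heinzel P and Sondenheimer R 2025 Exploiting higher-order correlation functions for photon-statistics-based characterization and reconstruction of arbitrary Gaussian states, arXiv:2510.09083
\bibitem{Landa} Landa B and Shkolnisky Y 2019 Multi-reference factor analysis: low-rank covariance estimation under unknown translations, arXiv:1906.00211
\bibitem{Dayan} Dayan B 2007 \textit{Phys. Rev. A} \textbf{76} 043813
\bibitem{Boyd} Boyd R W 2008 \textit{Nonlinear Optics} 3rd edn (Academic Press)
\bibitem{Barasinski} Barasi\'nski A, Pe\v{r}ina J Jr and \v{C}ernoch A 2022 Quantification of quantum correlations in two-beam Gaussian states using photon-number measurements, arXiv:2209.05422
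\bibitem{Peer} Pe'er A, Dayan B, Friesem A A and Silberberg Y 2005 \textit{Phys. Rev. Lett.} \textbf{94} 073601
\bibitem{Sontag} Sontag E D 2002 \textit{J. Nonlinear Sci.} \textbf{12} 553
\bibitem{Yellott} Yellott J I and Iverson G J 1992 \textit{J. Opt. Soc. Am. A} \textbf{9} 388
\end{thebibliography}

\end{document}
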